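\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RC}{RatCurves}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
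\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tV}{\widetilde V}
\setenumerate{label=(\arabic*),font=\normalfont}

\title[A Mukai inequality for minimal rational curves]{A Mukai inequality for the cohomology of \\ minimal rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the variety of lines on a projective $n$-fold, and $M_x$ the variety of lines through a general point. We prove that, if $M$ is smooth, then the restriction map $H^*(M,\bQ)\to H^*(M_x,\bQ)$ has rank at most $n$ and vanishes in odd degrees. Every minuscule variety attains this bound. The theorem extends to singular and to non-embedded unsplit families. The same method gives a Barth--Larsen theorem for the minimal rational curves on any uniruled manifold, and hence a splitting theorem for uniform bundles on Fano manifolds. We also characterize Grassmannians as the extremal case of the corresponding inequality for Mukai pairs.
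\end{abstract}

\maketitle

\section*{Introduction}
\subsection{}
Let $X$ be a complex projective $n$-fold covered by minimal rational curves of anticanonical degree $l$. Mori's bend and break gives $l-1\leq n$. The classifications of Fano manifolds of large index \cite{KO73} and of Mukai pairs of large rank \cite{Muk88,Kan17,Kan18} describe the manifolds that lie close to this bound.

When there are several numerically independent unsplit covering families, their contributions $l-1$ add up \cite{Wis91,BCDD03}. This is the principle behind the generalized Mukai conjecture $\rho_X(\iota_X-1)\leq n$ on the Picard number and the pseudoindex, recently proved in \cite{Ope26}. For $\rho_X=1$, that inequality says nothing beyond Mori's bound. Yet Grassmannians have Picard number one, and they stay far from Mori's bound just as products do. They are also the source of both exceptional pairs in Kanemitsu's classification \cite{Kan18}.

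We show that there is a single inequality behind products and Grassmannians. The number $l-1$ should be read as the length of the Lefschetz string $1,h,\dots,h^{l-2}$ on the space of curves through a general point. Then \emph{every} string that comes from the whole family contributes its length.

A \emph{full unsplit family} on $X$ is a finite union $M$ of connected components of the Kontsevich spaces $\Mbar_{0,0}(X,\beta)$, all of whose members are maps $\bP^1\to X$ birational onto their images. The following are examples:
\begin{itemize}
\item the rational curves of degree one with respect to an ample divisor;
\item the rational curves of least degree in an extremal ray;
\item the rational curves of anticanonical degree less than $2\iota_X$ on a Fano manifold.
\end{itemize}
For general $x\in X$, the members with a marked point over $x$ form a projective manifold $M_x$. It has a finite tangent map $\tau\colon M_x\to\bP^{n-1}$, and we set $h\coloneqq c_1(\tau^*\cO(1))$. The \emph{primitive part} of a class $\gamma\in H^*(M_x,\bQ)$ is the term $\gamma_0$ of its Lefschetz decomposition $\gamma=\gamma_0+h\gamma_1+\cdots$.

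\begin{theorem}[Cohomological Mukai inequality]\label{thm:main}
Let $M$ be a full unsplit family on a smooth projective $n$-fold $X$, and $x\in X$ a general point. Let $R\subset H^*(M_x,\bQ)$ be the $\bQ[h]$-submodule generated by the primitive parts of the classes restricted from $M$. Then $R$ is concentrated in even degrees, and
\[
\dim R\leq n.
\]
If $M$ is smooth, then $R$ is the image of $H^*(M,\bQ)\to H^*(M_x,\bQ)$, which is the whole monodromy invariant cohomology of $M_x$.
\end{theorem}

The bound is attained by the lines on every minuscule variety, and on every product of such varieties. Indeed, the monodromy is trivial in these cases, and we have the following table, where $b$ denotes the sum of the Betti numbers.
\[
\begin{array}{c|c|c}
X & M_x & b(M_x)=\dim X\\ \hline
\Gr(s,l) & \bP^{s-1}\times\bP^{l-s-1} & s(l-s)\\
\text{quadric }Q^{2k} & Q^{2k-2} & 2k\\
\text{spinor variety }S_k & \Gr(2,k) & k(k-1)/2\\
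E_6/P_1 & S_5 & 16\\
E_7/P_7 & E_6/P_1 & 27
\end{array}
\]

\begin{remark}[Jiang and Li's result]\label{rem:JL}
The closest earlier statement is in the preprint of Jiang and Li on the Campana--Peternell conjecture. They obtain $\dim H^{\mathrm{even}}(M_x,\bQ)\leq n$ when $\rho_X=1$, \emph{every} member of $M$ is free, and every even string is reached by a class transgressed from $X$ \cite[Proposition~21.1]{JL26}. Their argument uses the relations in the ring $H^*(X,\bQ)$. According to \cite[Theorem~35.2]{JL26}, those hypotheses force $X$ to be homogeneous. Theorem~\ref{thm:main} needs none of the three hypotheses. Our proofs use neither \cite{JL26} nor \cite{Ope26}.
\end{remark}

\subsection{}
The proof allows two additional classes on $M_x$ that do not come from $M$. This gives restrictions on the entire cohomology.

\begin{theorem}[Barth--Larsen theorem for minimal rational curves]\label{thm:BL}
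Let $X$ be a smooth projective $n$-fold and $x\in X$ a general point.
\begin{enumerate}
\item\label{BL1} Let $V$ be a dominating family of rational curves of anticanonical degree $l$ such that $V_x$ is proper, for instance one of minimal degree. Then
\[
\tau^*\colon H^w(\bP^{n-1},\bZ)\to H^w(V_x,\bZ)
\]
is an isomorphism for $w<2l-n-2$.
\item\label{BL2} Let $M$ be a connected full unsplit family of anticanonical degree $l$, and $\Lambda$ a field. Then
\[
\sum_{2w<3l-n-3}\dim H^w(M_x,\Lambda)/hH^{w-2}(M_x,\Lambda)\leq 2.
\]
In particular, $b_1(M_x)=0$ if $3l>n+5$, and $b_2(M_x)\leq2$ if $3l>n+7$.
\end{enumerate}
\end{theorem}

If $\tau$ is an embedding, then \ref{BL1} is the classical theorem \cite{Lar73}. However, $\tau$ need not be an embedding \cite{CD15,HK15}. For earlier connectedness results, see \cite{KK04}. Assertion \ref{BL2} goes beyond the Barth--Larsen range even for lines in a projective embedding, and its range is sharp for cubic hypersurfaces.

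\begin{corollary}[Splitting of uniform bundles]\label{cor:uniform}
Let $X$ be a Fano $n$-fold with $\rho_X=1$, and $V$ an unsplit covering family of anticanonical degree $l$. A vector bundle of rank less than $2l-n-2$ with the same splitting type on all members of $V$ is a direct sum of line bundles.
\end{corollary}

The bound is sharp, as shown by $T_{\bP^n}$, by the universal subbundle on $\Gr(2,l)$, and by the spinor bundles on $Q^6$. The deduction from Theorem~\ref{thm:BL} follows the method of Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS12}.

We do not know whether equality in Theorem~\ref{thm:main} characterizes products of minuscule varieties. We can identify the extremal case when the classes come from a \emph{Mukai pair} $(X,\sE)$, that is, from an ample bundle $\sE$ with $c_1(\sE)=c_1(X)$.

Let $r$ be the rank of $\sE$. Suppose that $\Pic(X)=\bZ H$, that $-K_X=(r+1)H$, and that $V$ is a covering family with $H\cdot V=1$. Both pairs in the main theorem of \cite{Kan18} are of this kind. Then $\sE$ has type $(2,1,\dots,1)$ on the members of $V$. The summand $\cO(2)$ defines a morphism $g$ from $V_x$ to the space of lines in $\sE_x$.

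\begin{theorem}[Characterization of Grassmannians]\label{thm:Gr}
In the above situation, set $l\coloneqq r+1$ and $s\coloneqq\dim g(V_x)+1$ for general $x$. Then $n\geq s(l-s)$. Equality holds if and only if
\[
(X,\sE)\simeq\bigl(\Gr(s,l),\ \sS^*(1)\oplus\cO(1)^{\oplus r-s}\bigr),
\]
where $\sS$ is the universal subbundle.
\end{theorem}

\subsection{}
We now explain the idea and the plan of the paper. Given $d$ classes on $M_x$, we consider parametrized rational curves that send $\infty$ to $x$ and have the homology class of $d$ members of $M$.

In Section~\ref{sect:Artin}, we map these curves to a space of polynomials that is affine over $X$. Artin's vanishing theorem then kills a compactly supported cohomology group in low degrees. This use of based quasi-maps is modelled on the zastava spaces of flag varieties \cite{FM99}.

In Section~\ref{sect:class}, we construct an element of that group by placing the $d$ classes on the links of a chain. We evaluate it on constant curves with $d$ tails. The tails can run into the origin in any order, and so the value is the antisymmetrized product of the classes. If the classes are independent, the value is nonzero, and its degree gives the inequality.

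Theorems~\ref{thm:main} and \ref{thm:BL} are deduced in Section~\ref{sect:proofs}, and Corollary~\ref{cor:uniform} in Section~\ref{sect:uniform}. Section~\ref{sect:Gr} proves Theorem~\ref{thm:Gr} by a separate argument, based on the minimal lifts used in \cite{Kan17,Kan18}.

\begin{convention}
\hfill
\begin{enumerate}
\item We work over $\bC$, with the classical topology. Kontsevich spaces are coarse and reduced \cite{FP97}.
\item A \emph{family} $V$, without the word ``full'', is an irreducible component of $\RC^n(X)$ \cite{Kol96}. It is \emph{unsplit} if it is proper. For families of either kind, $e\colon U\to X$ denotes the evaluation map of the universal curve, and the subscript $x$ denotes the fiber of $e$.
\item $\bP(\sG)$ is the Grothendieck projectivization, and $\Gr(s,l)$ parametrizes subspaces.
\end{enumerate}
\end{convention}

\section{Preliminaries: rational curves and perverse sheaves}\label{sect:pre}

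This section collects the four external results on which the argument rests.

\begin{theorem}[{Tangent map \cite[Theorems~3.3 and 3.4]{Keb02}, \cite[II.3.11]{Kol96}}]\label{thm:Keb}
Let $V$ be a dominating family of anticanonical degree $l$ such that $V_x$ is proper for general $x$. Then, for general $x$, the members of $V_x$ are free and immersed at the marked point, $V_x$ is smooth of pure dimension $l-2$, and $\tau\colon V_x\to\bP^{n-1}$ is finite.
\end{theorem}

Thus $h$ is ample, and it is the first Chern class of the cotangent line at the marked point.

\begin{theorem}[{Rationally connected quotient \cite[IV.4.16 and IV.3.13.3]{Kol96}}]\label{thm:rc}
Let $W$ be a normal projective variety covered by a proper irreducible family of irreducible rational curves. Then there are a dense open set $W^0\subset W$ and a proper surjection $W^0\to Y^0$ whose fibers are the equivalence classes for chains of these curves. Every curve in a fiber is numerically proportional to the members of the family.
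\end{theorem}

A stable map of genus zero to $\bP^m\times\bP^1$ of bidegree $(b,1)$ has one \emph{horizontal component}, which is the graph of a map $u\colon\bP^1\to\bP^m$. The other components form vertical trees, of degrees $b_i$ over points $t_i\in\bP^1$. We write $u$ as a vector of binary forms without common zero.

\begin{theorem}[{Givental's morphism \cite{Giv96}, \cite[Lemma~2.6]{LLY97}}]\label{thm:Giv}
Multiplying $u$ by a binary form with divisor $\sum b_it_i$ defines a morphism
\[
\Mbar_{0,0}(\bP^m\times\bP^1,(b,1))\to\bigl(H^0(\cO_{\bP^1}(b))^{\oplus m+1}\setminus0\bigr)/\bC^*.
\]
\end{theorem}

\begin{theorem}[{Artin's vanishing \cite[2.2.5 and 4.1.2]{BBD82}}]\label{thm:Artin}
Let $A$ be a smooth variety of pure dimension $L$, $\alpha\colon A\to B$ a quasi-finite morphism, and $\eta\colon B\to X$ an affine morphism to an $n$-dimensional variety. For any field $\Lambda$, the stalks of $R\eta_!R\alpha_*\Lambda$ vanish in degrees less than $L-n$.
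\end{theorem}

Indeed, $\Lambda[L]$ is perverse, and both $R\alpha_*$ and $R\eta_!$ are left exact for the perverse $t$-structure. Moreover ${}^pD^{\geq0}(X)\subset D^{\geq-n}(X)$.

\section{Based rational curves and Artin's vanishing}\label{sect:Artin}

This section and the next one are devoted to Theorem~\ref{thm:key} below.

\begin{setting}\label{set}
$X$ is a smooth projective $n$-fold, $x\in X$ is a point, and $\Lambda$ is a field. Cohomology has coefficients in $\Lambda$.
\begin{itemize}
\item $\sK$ is a finite union of connected components of the fibers over $x$ of the evaluation maps $\Mbar_{0,1}(X,\beta)\to X$. All its members are free maps $\bP^1\to X$, birational onto their images.
\item $\sK^\beta\subset\sK$ is the part of class $\beta$, and $h\in H^2(\sK)$ is the class of the cotangent line.
\item $\gamma_a\in H^{w_a}(\sK^{\beta_a})\subset H^*(\sK)$ for $1\leq a\leq d$, where $d\geq2$.
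\item $l_a\coloneqq-K_X\cdot\beta_a$, $L\coloneqq\sum l_a$ and $w\coloneqq\sum w_a$.
\end{itemize}
If $d\geq3$, we further assume that $\sK=M_x$ for a full unsplit family $M$. In that case we also assume that $\gamma_2,\dots,\gamma_{d-1}$ are restrictions of classes on $M$, which we denote by the same letters.
\end{setting}

\begin{theorem}[Key inequality]\label{thm:key}
In Setting~\ref{set}, assume one of the following:
\begin{enumerate}
\item\label{key1} $\gamma_1,\dots,\gamma_d$ are linearly independent in $H^*(\sK)/hH^*(\sK)$;
\item\label{key2} $\Lambda=\bQ$, and $\gamma_1=\dots=\gamma_d$ is a class of odd degree not divisible by $h$.
\end{enumerate}
Then
\[
\sum_{a=1}^d(l_a-1-w_a)\leq n.
\]
\end{theorem}

\begin{notation}[$P$, $P^0$, $P^{\mathrm{fr}}$]
Set $\beta\coloneqq\sum\beta_a$. Let $P$ be the space of stable maps of genus zero to $X\times\bP^1$ of class $(\beta,1)$ with two marked points $z_\infty$ and $z_0$, such that $z_\infty$ maps to $(x,\infty)$ and $z_0$ maps into $X\times\{0\}$. It is projective. Let $f\colon P\to X$ be the evaluation at $z_0$.

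Let $P^0\subset P$ be the open set where both marked points lie on the horizontal component. Let
\[
j\colon P^{\mathrm{fr}}\hookrightarrow P^0
\]
be the open set of graphs of free maps $u\colon\bP^1\to X$. It is smooth of pure dimension $h^0(u^*T_X(-1))=L$. Finally, $P_x$ and $P^0_x$ denote the fibers over $x$ of $f$ and $f|_{P^0}$.
\end{notation}

\begin{proposition}[Vanishing]\label{prop:van}
We have $H^k_c\bigl(P^0_x,(Rj_*\Lambda)|_{P^0_x}\bigr)=0$ for $k<L-n$.
\end{proposition}

\begin{proof}
Embed $X$ in $\bP^m$, let $b$ be the degree of $\beta$, and fix a vector $\hat x$ over $x$. Let $B$ be the variety of polynomials
\[
v(t)=\hat x\,t^b+v_{b-1}t^{b-1}+\dots+v_0\qquad(v_i\in\bC^{m+1})
\]
with $v_0\neq0$ and $[v_0]\in X$. It is the product of an affine space and a $\bC^*$-bundle over $X$. Hence $\eta\colon B\to X$, $v\mapsto[v_0]$, is an affine morphism.

We regard $B$ as a locally closed subset of the target of Givental's morphism. Let $\Phi$ be the morphism on $P$ obtained by forgetting the marked points and applying Theorem~\ref{thm:Giv}. A vertical tree containing $z_0$ or $z_\infty$ has positive degree, by stability. Therefore $\Phi^{-1}(B)=P^0$, and $\Phi\colon P^0\to B$ is proper. Moreover $f|_{P^0}=\eta\circ\Phi$, so that
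\[
R(f|_{P^0})_!\,Rj_*\Lambda=R\eta_!\,R(\Phi\circ j)_*\Lambda.
\]
The map $\Phi\circ j$ is injective. The assertion follows from Theorem~\ref{thm:Artin} by taking the stalk at $x$.
\end{proof}

Next we describe $Rj_*\Lambda$ along a closed subset of $P^0_x$. Set $Z\coloneqq\prod_a\sK^{\beta_a}$, and fix distinct complex numbers $\zeta_1,\dots,\zeta_d$ of absolute value one. Given $\rho\in\bR_{>0}^d$ and $(u_a)\in Z$, attach the pointed curve $u_a$ vertically to $\{x\}\times\bP^1$ at the point $t_a\coloneqq\rho_a\zeta_a$. This defines a continuous injection
\[
\Gamma\coloneqq\bR_{>0}^d\times Z\longrightarrow P^0_x.
\]
Its composite with $\Phi$ is $\hat x\prod_a(t-t_a)^{\deg\beta_a}$, which is a proper map to $B$. Thus $\Gamma$ is a closed subspace of $P^0_x$. We orient $\bR_{>0}^d$ by $(\rho_1,\dots,\rho_d)$, and identify $H^{d+w}_c(\Gamma)$ with $H^w(Z)$.

\begin{lemma}[Smoothing the tails]\label{lem:link}
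The kernel of the natural map
\[
H^w(Z)=H^{d+w}_c(\Gamma)\to H^{d+w}_c\bigl(\Gamma,(Rj_*\Lambda)|_\Gamma\bigr)
\]
is the degree $w$ part of the ideal $(\pr_1^*h,\dots,\pr_d^*h)$.
\end{lemma}

\begin{proof}
On $P^0$, the point $z_0$ is determined by the other data. So $P^0$ is an open set in the space of one-pointed stable maps sending $z_\infty$ to $(x,\infty)$.

Let $\mu\colon C\to X\times\bP^1$ be a point of $\Gamma$. It has no automorphisms. The bundle $\mu^*T_{X\times\bP^1}(-z_\infty)$ is $\cO(-1)^{\oplus n}\oplus\cO(1)$ on the horizontal component, and it is nef on each tail. Hence its $H^1$ vanishes. It follows that $P^0$ is smooth at $\mu$ over the stack of one-pointed prestable curves. By semicontinuity, the nearby maps with irreducible source belong to $P^{\mathrm{fr}}$.

Thus $P^0$ is smooth near $\Gamma$, and $P^0\setminus P^{\mathrm{fr}}$ is there a normal crossing divisor with one branch for each of the $d$ nodes. The normal line of the $a$-th branch is the tensor product of $T_{t_a}\bP^1$ and the tangent line of the $a$-th tail. The first factor is trivial over $\Gamma$.

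Let $\Sigma_a\to\sK^{\beta_a}$ be the circle bundle of the tangent line, whose Euler class is $-h$. The real oriented blow-up of the divisor restricts over $\Gamma$ to
\[
q\colon\bR^d_{>0}\times\textstyle\prod_a\Sigma_a\to\Gamma.
\]
Proper base change gives $(Rj_*\Lambda)|_\Gamma=Rq_*\Lambda$. The map in the statement is therefore the pull-back $H^w(Z)\to H^w(\prod\Sigma_a)$. Its kernel is computed by the Gysin sequence and the K\"unneth formula.
\end{proof}

\section{Chains of rational curves and a nonzero class}\label{sect:class}

We keep Setting~\ref{set}. Let $\mathfrak S$ be the group of permutations $\sigma$ of $\{1,\dots,d\}$ such that $\beta_{\sigma(a)}=\beta_a$ for all $a$.

\begin{proposition}[Antisymmetrization]\label{prop:class}
There is a class $\kappa\in H_c^{d+w}(P^0_x)$ whose restriction to $\Gamma$ is
\begin{equation}\label{eq:det}
\pm\sum_{\sigma\in\mathfrak S}\sgn(\sigma)\,\pr_{\sigma(1)}^*\gamma_1\cup\dots\cup\pr_{\sigma(d)}^*\gamma_d\ \in H^w(Z).
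\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a stratum of chains.}
Call a node \emph{separating} if it separates $z_0$ from $z_\infty$. Its \emph{type} is the homology class of the side containing $z_0$. By stability, different separating nodes of one curve have different types. Only finitely many types occur. The maps with a node of a given type form a closed subset of $P_x$, and the union of these subsets is $P_x\setminus P_x^0$.

Let $P'\subset P_x$ be the open set where every separating node has one of the types
\[
(\beta_a+\dots+\beta_d,\,0),\qquad 1\leq a\leq d.
\]
Let $D_a\subset P'$ be the closed subset where the $a$-th of these types occurs. Set
\[
S_k\coloneqq(D_1\cap\dots\cap D_k)\setminus(D_{k+1}\cup\dots\cup D_d),\qquad 0\leq k\leq d.
\]
In particular $S_0=P^0_x$.

Cutting a point of $S_d$ at its $d$ separating nodes, we obtain the component $\{x\}\times\bP^1$, followed by a chain $c_1,\dots,c_d$ with $c_a\in\Mbar_{0,2}(X,\beta_a)$. This chain starts and ends at $x$. The $c_a$ depend continuously on the point, because gluing is a continuous injection from the compact space of all such chains.

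Let $S\subset S_d$ be defined by the following conditions:
\begin{itemize}
\item $c_1$ gives a point of $\sK$ after its second marked point is forgotten;
\item $c_d$ gives a point of $\sK$ after its first marked point is forgotten;
\item for $1<a<d$, $c_a$ gives a point of $M$ after both marked points are forgotten.
\end{itemize}
These conditions are open and closed. In any chain satisfying them, each $c_a$ has only one nonconstant component. So no node of $c_a$ separates its two marked points, and the chain does define a point of $S_d$. It follows that $S$ is compact and open in $S_d$.

\smallskip
\emph{Step 2: definition of $\kappa$.}
Pull back $\gamma_a$ to $S$ by the map to $\sK$ or $M$ that $c_a$ provides. The cup product of these classes, extended by zero, is a class $\gamma\in H^w_c(S_d)$. The space $S_{k-1}\cup S_k$ is locally compact and contains $S_k$ as a closed subset. Thus we have connecting homomorphisms
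\[
\partial_k\colon H^i_c(S_k)\to H^{i+1}_c(S_{k-1}).
\]
We define $\kappa\coloneqq\partial_1\cdots\partial_d\,\gamma$. No smoothness of the strata is involved. This construction commutes with pull-back by proper maps to $P'$, and with extension by zero from open subsets.

\smallskip
\emph{Step 3: restriction to $\Gamma$.}
A point $\rho\in\bR^d_{>0}$ determines the marked line $(\bP^1;\infty,0,t_1,\dots,t_d)$. Let $T$ be the closure of $\bR^d_{>0}$ in $\Mbar_{0,d+2}(\bP^1,1)$. Attaching tails extends the inclusion of $\Gamma$ to a continuous map of compact spaces
\[
\iota\colon T\times Z\to P_x.
\]
The rays $\bR_{>0}\zeta_a$ are disjoint, so the points $t_a$ can collide only at $0$ or $\infty$. Hence $\iota^{-1}(S_0)=\Gamma$.

For a permutation $\sigma$, let $o_\sigma\in T$ be the curve with a chain of $d$ bubbles over $0$, whose $a$-th bubble, counted from the horizontal component, carries $t_{\sigma(a)}$. Each of the $d$ pieces of a point of $S_d$ has positive degree, so it must receive one of the $d$ tails. Consequently
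\[
\iota^{-1}(S_d)=\iota^{-1}(S)=\coprod_{\sigma\in\mathfrak S}\{o_\sigma\}\times Z.
\]
On $\{o_\sigma\}\times Z$, the piece $c_a$ is a constant bubble with the tail $u_{\sigma(a)}$. Forgetting either marked point of $c_a$ gives the pointed curve $u_{\sigma(a)}$. Thus $\gamma$ pulls back to
\[
\pr_{\sigma(1)}^*\gamma_1\cup\dots\cup\pr_{\sigma(d)}^*\gamma_d.
\]

The nodes of $o_\sigma$ have smoothing parameters $t_{\sigma(1)}$ and $t_{\sigma(a)}/t_{\sigma(a-1)}$ for $a\geq2$. So $o_\sigma$ has an open neighborhood $[0,\varepsilon)^d$ in $T$, with coordinates
\[
s_1=\rho_{\sigma(1)},\qquad s_a=\rho_{\sigma(a)}/\rho_{\sigma(a-1)}\quad(a\geq2).
\]
For $\sigma\in\mathfrak S$, the chart $[0,\varepsilon)^d\times Z$ maps into $P'$, and the preimage of $D_a$ is $\{s_a=0\}$. On this chart, the iterated connecting map is the cross product with the orientation class of $(0,\varepsilon)^d$, up to a sign depending only on $d$ and $w$. The linear change of coordinates from $\log\rho$ to $\log s$ has determinant $\sgn(\sigma)$. Extending by zero to $\Gamma$ and summing over $\sigma$, we obtain \eqref{eq:det}.
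\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Consider the image of \eqref{eq:det} in
\[
H^*(Z)/(\pr_1^*h,\dots,\pr_d^*h)=\bigotimes_a H^*(\sK^{\beta_a})/hH^*(\sK^{\beta_a}).
\]
In case \ref{key1}, its terms are $\pm\gamma_{\sigma^{-1}(1)}\otimes\dots\otimes\gamma_{\sigma^{-1}(d)}$, and these are linearly independent. In case \ref{key2}, reordering the odd factors cancels $\sgn(\sigma)$, and the image is $\pm d!\,\gamma_1^{\otimes d}$. In both cases the image is nonzero.

By Lemma~\ref{lem:link}, $\kappa$ has nonzero image in $H_c^{d+w}(\Gamma,Rj_*\Lambda)$. Hence it has nonzero image in $H_c^{d+w}(P^0_x,Rj_*\Lambda)$. Proposition~\ref{prop:van} now gives $d+w\geq L-n$, which is the required inequality.
\end{proof}

\section{Cohomology of minimal rational curves}\label{sect:proofs}

For general $x$, the spaces $M_x$ and $V_x$ of the introduction can serve as $\sK$ in Setting~\ref{set}. For $V_x$, note that the Kontsevich space is smooth at a free birational map and agrees there with $\RC^n(X)$. Thus $V_x$ is open in the evaluation fiber, and it is closed because it is proper.

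\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose classes $\gamma_1,\dots,\gamma_d$ restricted from $M$ whose primitive parts form a basis of the space of all such primitive parts. We may take $\gamma_a$ homogeneous of degree $w_a$ and supported on the curves of one homology class, of anticanonical degree $l_a$. The map taking primitive parts has kernel $hH^*(M_x,\bQ)$. Hence the $\gamma_a$ are linearly independent modulo $h$.

By the hard Lefschetz theorem, $w_a\leq l_a-2$ and
\[
\dim R=\sum_a(l_a-1-w_a).
\]
For $d\geq2$, this is at most $n$ by Theorem~\ref{thm:key}~\ref{key1}. For $d=1$, it is at most $n$ because $\tau$ is finite.

Suppose that some $w_a$ is odd. Applying Theorem~\ref{thm:key}~\ref{key2} to $k$ copies of $\gamma_a$, we get $k(l_a-1-w_a)\leq n$ for every $k\geq 2$. This is impossible.

Finally, assume that $M$ is smooth. Then $U$ is a projective manifold. By the global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{Del71}, the image of $H^*(U,\bQ)$ in $H^*(M_x,\bQ)$ is the space of monodromy invariants. As an algebra over $H^*(M,\bQ)$, the ring $H^*(U,\bQ)$ is generated by the pull-back of an ample class on $X$, and this class vanishes on $M_x$. So $H^*(M,\bQ)$ has the same image. Since $h$ is invariant, this image is stable under $h$ and under the Lefschetz decomposition. Therefore it equals $R$.
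\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BL}]
\ref{BL1} Let $w<2l-n-2$ and $\gamma\in H^w(V_x,\Lambda)$. By Theorem~\ref{thm:key} with $d=2$, the classes $\gamma$ and $1$ are linearly dependent modulo $h$. By induction on $w$, the group $H^w(V_x,\Lambda)$ is zero for odd $w$ and is spanned by $h^{w/2}$ for even $w$. This holds for every field $\Lambda$.

For $\Lambda=\bQ$ and even $w$, the class $h^{w/2}$ is nonzero, since $w\leq 2l-4$. Comparing $\bQ$ with $\bF_p$, we see from the universal coefficient theorem that $H^w(V_x,\bZ)$ has no torsion. We also see that $h^{w/2}$ is not divisible by any prime $p$. This proves the assertion.

\ref{BL2} If the sum were at least three, there would be classes $\gamma,\gamma'$ of degrees $w,w'<(3l-n-3)/2$ such that $\gamma,1,\gamma'$ are independent modulo $h$. The middle class $1$ extends to $M$. So Theorem~\ref{thm:key} gives $3(l-1)-w-w'\leq n$, a contradiction. The last statement follows because $b_1(M_x)$ is even and
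\[
b_2(M_x)\leq b_0(M_x)+\dim H^2(M_x,\bQ)/hH^0(M_x,\bQ).\qedhere
\]
\end{proof}

\section{Splitting of uniform bundles}\label{sect:uniform}

In this section, $X$ is a Fano manifold with $\rho_X=1$, $V$ is an unsplit covering family, and $\sE$ is a vector bundle of rank $r$ with constant splitting type on $V$. Let $\cO(a)^{\oplus k}$ be the part of highest degree in this splitting. It defines a subbundle of $e^*\sE$, and hence a morphism
\[
g\colon U\to\Gr(k,\sE)
\]
over $X$. If $k=r$, then $\sE$ is a sum of copies of one line bundle by \cite[Proposition~1.2]{AW01}.

\begin{lemma}[Descent of the top summand]\label{lem:descent}
If $g$ is constant on $V_x$ for general $x$, then $\sE$ has a subbundle that restricts to the summand $\cO(a)^{\oplus k}$ on each member of $V$.
\end{lemma}

\begin{proof}
Let $X'$ be the normalization of $g(U)$. Then $X'\to X$ is birational, and the members of $V$ lift to a proper family covering $X'$.

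Suppose that the quotient of $X'$ in Theorem~\ref{thm:rc} is not a point. Then some divisor through a general point of $X'$ is disjoint from a general lifted curve. The map $X'\to X$ is an isomorphism outside a subset of codimension at least two in $X$, and a general member of $V$ avoids that subset \cite[II.3.7]{Kol96}. We obtain a nonzero effective divisor on $X$ of degree zero on $V$. This contradicts $\rho_X=1$.

Therefore all curves on $X'$ are numerically proportional to the lifted curves. So $X'\to X$ is finite, and hence an isomorphism. The resulting section of $\Gr(k,\sE)$ gives the subbundle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
We use induction on $r$, and we may assume $k<r$. Since $l\leq n+1$, the hypothesis gives $r\leq l-2=\dim V_x$. On $V_x$ we have an exact sequence
\[
0\to\sA\to\sE_x\otimes\cO\to\sB\to0,
\]
where $\sA$ is the pull-back of the universal subbundle by $g$.

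One of $\sA$ and $\sB$ has rank at most $r/2$. By Theorem~\ref{thm:BL}~\ref{BL1}, its total Chern class is a polynomial in $h$. Since $c(\sA)c(\sB)=1$, the same holds for the other bundle. These polynomials have degrees at most $k$ and $r-k$, and $h^r\neq0$. So their product is $1$ in the polynomial ring, and $c_1(\sA)=0$. As $V_x$ is connected by Theorem~\ref{thm:BL}~\ref{BL1}, the map $g$ is constant on $V_x$.

By Lemma~\ref{lem:descent}, $\sE$ is an extension of uniform bundles of smaller rank, and these split by induction. Since $n\geq2$, every line bundle on $X$ has vanishing $H^1$ by Kodaira's theorem. Thus the extension splits too.
\end{proof}

\section{Case: the classes come from a Mukai pair}\label{sect:Gr}

This last section proves Theorem~\ref{thm:Gr}. To see its relation to Theorem~\ref{thm:main}, let $a$ be the pull-back of the hyperplane class by $g$. Then $a^s=0$ and $a^{s-1}h^{l-s-1}\neq0$. So the $s(l-s)$ classes $a^ih^j$ with $i<s$ and $j<l-s$ are linearly independent. If $V$ lies in a smooth full unsplit family, the inequality therefore follows from Theorem~\ref{thm:main}. The proof below needs no smoothness, and it controls the case of equality.

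For the induction, we pass to $\sG\coloneqq\sE(-1)$ and weaken the hypotheses.

\begin{setting}\label{set:G}
$X$ is a smooth projective $n$-fold with an ample divisor $H$, and $V$ is a covering family with $H\cdot V=1$ and $-K_X\cdot V=l$. The bundle $\sG$ has rank $r$ and splitting type $(1,0,\dots,0)$ on every member of $V$. The summand $\cO(1)$ defines $g\colon U\to\Gr(1,\sG)$. For general $x$, we set
\[
s\coloneqq\dim g(V_x)+1,\qquad \nu\coloneqq l-s\geq1.
\]
Since $U$ is irreducible, every component of $V_x$ has image of dimension $s-1$.
\end{setting}

Assume $s\geq2$. Let $\pi\colon W\coloneqq\bP(\sG)\to X$ be the projection and $\xi$ the tautological divisor. A surjection $\sG|_C\to\cO$, for $C\in V$, defines a \emph{minimal lift} of $C$ to $W$. These lifts form an irreducible unsplit family $\tV$, with
\[
\xi\cdot\tV=0,\qquad\pi^*H\cdot\tV=1,\qquad-K_W\cdot\tV=l-1.
\]
For $y\in\pi^{-1}(x)$, the space $\tV_y$ is the preimage under $g\colon V_x\to\bP^{r-1}$ of the hyperplane defined by $y$. Hence $\tV$ covers $W$, and $\dim g(\tV_y)=s-2$ for general $y$.

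Let $W^0\to Y^0$ be the quotient by $\tV$ (Theorem~\ref{thm:rc}), and $F$ a general fiber. Then $\xi|_F$ is numerically trivial and $\pi|_F$ is finite. The normal bundle of $F$ is trivial. So $F$, with the pull-backs of $H$ and $\sG$ and a covering component of the lifts contained in it, is again as in Setting~\ref{set:G}. Its invariants are $l-1$, $s-1$ and $\nu$.

\begin{proposition}[Dimension estimate]\label{prop:dim}
In Setting~\ref{set:G}, we have $n\geq s\nu$. If $s\geq2$, then moreover
\[
\dim F\geq(s-1)\nu\quad\text{and}\quad\dim Y^0\geq r-1+\nu.
\]
\end{proposition}

\begin{proof}
For $s=1$, this is the bound $l\leq n+1$. Let $s\geq2$. The bound on $\dim F$ holds by induction. Since $\dim F+\dim Y^0=n+r-1$, it remains to bound $\dim Y^0$.

Let $T$ be a component of a general fiber of $g|_{V_x}$, so that $\dim T=\nu-1$. Let $U_T\to T$ be the corresponding $\bP^1$-bundle with its marked section. The evaluation $e\colon U_T\to X$ is generically finite by bend and break.

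Let $\sA\subset e^*\sG$ be the line subbundle formed by the summands $\cO(1)$. The bundles $\sA(-e^*H)$ and $e^*\sG/\sA$ are trivial on the fibers of $U_T\to T$. They are also trivial on the marked section, because $g$ is constant on $T$. Thus we have
\[
0\to\cO(e^*H)\to e^*\sG\to\cO^{\oplus r-1}\to0.
\]
It follows that $\xi$ is nef on $\bP(e^*\sG)$, with top self-intersection $(e^*H)^\nu>0$.

Since $x$ is general, the preimage of $W^0$ in $\bP(e^*\sG)$ is dense. It is proper over $Y^0$, and $\xi$ is numerically trivial on the fibers. As $\xi$ is big, the map to $Y^0$ is generically finite. Hence $\dim Y^0\geq r-1+\nu$.
\end{proof}

\begin{proposition}[Equality for nef bundles]\label{prop:eq}
In Setting~\ref{set:G}, suppose that $n=s\nu$. If $s\geq2$, suppose also that $\sG$ is nef. Then
\[
(X,\sG)\simeq\bigl(\Gr(s,l),\ \sS^*\oplus\cO^{\oplus r-s}\bigr).
\]
\end{proposition}

\begin{proof}
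Applying Proposition~\ref{prop:dim} to a general equivalence class for chains in $V$, we see that this class is $X$. So $X$ is a Fano manifold with $\Pic(X)=\bZ H$, $-K_X=lH$ and $\det\sG=\cO(H)$.

If $s=1$, then $X\simeq\bP^n$ by \cite{KO73}. By Lemma~\ref{lem:descent} and \cite[Proposition~1.2]{AW01}, $\sG$ is an extension of $\cO^{\oplus r-1}$ by $\cO(1)$, and this extension splits.

Let $s\geq2$, and set $N\coloneqq r-1+\nu$. Both estimates in Proposition~\ref{prop:dim} are equalities. By induction,
\[
F\simeq\Gr(s-1,l-1),\qquad\sG|_F\simeq\sS^*\oplus\cO^{\oplus r-s+1}.
\]

First, we show that $\sG$ is globally generated. The divisor $\xi$ is nef, and $-K_W=r\xi+(l-1)\pi^*H$ is ample. By the base point free theorem, there is a contraction $\varphi\colon W\to Y$ with $\xi=\varphi^*H_Y$ for an ample Cartier divisor $H_Y$. It contracts $F$, so $\dim Y\leq N$.

The $N+1$ sections of $\sG|_F$ define a surjection $\bP(\sG|_F)\to\bP^N$ with connected fibers. Hence $\bP(\sG|_F)\to Y$ factors through a morphism $\psi\colon\bP^N\to Y$ with $\psi^*\cO(H_Y)=\cO(1)$. This map is finite and surjective, and $\deg\psi\cdot H_Y^N=1$. As $Y$ is normal, $\psi$ is an isomorphism. Thus $\sG$ is globally generated, and $H^0(\sG)\simeq H^0(\sG|_F)$.

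Set $A\coloneqq H^0(\sG)^*$, and define a bundle $\sQ$ of rank $\nu$ by
\[
0\to\sG^*\to A\otimes\cO\to\sQ\to0.
\]
The zero locus in $X$ of a general vector of $A$, viewed as a section of $\sQ$, is a general fiber of $\varphi$. By dimension, it is one of the Grassmannians $F$. There $\sQ$ restricts to the universal quotient bundle, and $A$ surjects onto its space of sections. So $s-1$ further general vectors have exactly one common zero on $F$. In other words:
\begin{equation}\label{eq:one}
\text{a general $s$-dimensional subspace of $A$ lies in $\sG_x^*$ for exactly one $x\in X$.}
\end{equation}

Next, let $B\subset A$ be a general subspace of dimension $l$. The map $B\otimes\cO\to\sQ$ is surjective on an open set $X^0$ whose complement has codimension at least $s+1$. We obtain
\[
\chi\colon X^0\to\Gr(s,B),\qquad x\mapsto B\cap\sG_x^*,
\]
with $\chi^*\cO(1)=\cO(H)$. If $B'\subset\sG^*_x$ is $s$-dimensional, a general $l$-dimensional $B\supset B'$ satisfies $B\cap\sG_x^*=B'$. Together with \eqref{eq:one}, this shows that $\chi$ is birational.

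Since $K_{X^0}\sim\chi^*K_{\Gr(s,B)}$, the map $\chi$ has no ramification divisor. So it is an open immersion. Its image contains a complete curve, and hence the complement of the image has codimension at least two. Comparing section rings, we get $X\simeq\Gr(s,B)$, and $\sQ$ is the universal quotient bundle.

Finally, $A\to H^0(\sQ)$ restricts to an isomorphism on $B$. Its kernel therefore splits off, and $\sG^*\simeq\sS\oplus\cO^{\oplus r-s}$.
\end{proof}

It remains to see that the minimal lifts span an extremal ray. This comparison is also the central step in \cite{Kan17,Kan18}.

\begin{proposition}[Nefness of $\sG$]\label{prop:nef}
Let $(X,\sE)$ be as in Theorem~\ref{thm:Gr}, with $s\geq2$ and $n=s\nu$. Then $\sG=\sE(-1)$ is nef.
\end{proposition}

\begin{proof}
We begin with an observation. Let $Z_0\subset W$ be closed, and let $Z_1$ be the union of the minimal lifts meeting $Z_0$. If $\xi$ is nonpositive on all curves in $Z_0$, then it is nonpositive on all curves in $Z_1$. The same holds with ``nonnegative''. Indeed, a curve in $Z_1$ is dominated by a curve on a ruled surface whose fibers map to minimal lifts and which has a section mapping into $Z_0$. On this surface, $\xi$ is numerically a multiple of a fiber, and the section determines the sign of the multiple.

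Now $W$ is a Fano manifold with $\rho_W=2$ and $-K_W=r(\xi+\pi^*H)$. Suppose that $\xi$ is negative on an extremal ray. The closure of the pull-back of a divisor on $Y^0$ is an effective divisor of degree zero on $\tV$. It is therefore numerically a positive multiple of $\xi$, and so the contraction of the ray is birational.

The ray has length at least $r$. Let $E$ be a component of the exceptional locus, and $F'\subset E$ a component of a nontrivial fiber through a general point of $E$. The Ionescu--Wi\'sniewski inequality \cite[Theorem~1.1]{Wis91} gives
\[
\dim E+\dim F'\geq\dim W+r-1,
\]
and hence $\dim F'\geq r$.

Choose $k$ such that any two points of a general $F$ are joined by a chain of at most $k$ minimal lifts. For $y\in W$, let $Z(y)$ be the set of points joined to $y$ by such a chain. These sets are the fibers of a closed symmetric subset of $W\times W$. So $\dim Z(y)\geq\dim F=n-\nu$ for every $y$. By the observation, $\xi$ has degree zero on every curve in $Z(y)$. Thus $Z(y)\cap F'$ is finite for every $y$.

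It follows that the closed set $Z\coloneqq\bigcup_{y\in F'}Z(y)$ satisfies
\[
\dim Z\geq r+n-\nu=n+s-1>n.
\]
So $Z$ contains a curve contracted by $\pi$, and $\xi$ is positive on this curve. This contradicts the observation, applied $k$ times starting from $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gr}]
The inequality is Proposition~\ref{prop:dim}. In the case of equality, Propositions~\ref{prop:nef} and \ref{prop:eq} identify the pair. Conversely, the pair in the statement is a Mukai pair of dimension $s(l-s)$, and $g(V_x)$ is the space $\bP^{s-1}$ of lines in $\sS^*_x$.
\end{proof}

\begin{thebibliography}{BCDD03}

\bibitem[AW01]{AW01} M.~Andreatta and J.~A. Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle}, Invent. Math. \textbf{146} (2001), 209--217.

\bibitem[BBD82]{BBD82} A.~A. Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

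\bibitem[BCDD03]{BCDD03} L.~Bonavero, C.~Casagrande, O.~Debarre and S.~Druel, \emph{Sur une conjecture de Mukai}, Comment. Math. Helv. \textbf{78} (2003), 601--626.

\bibitem[CD15]{CD15} C.~Casagrande and S.~Druel, \emph{Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds}, Int. Math. Res. Not. (2015), 10756--10800.

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge. II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[FM99]{FM99} M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags. I. Case of global curve $\bP^1$}, Amer. Math. Soc. Transl. Ser.~2 \textbf{194} (1999), 81--112.

\bibitem[FP97]{FP97} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part~2 (1997), 45--96.

\bibitem[Giv96]{Giv96} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), 613--663.

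\bibitem[HK15]{HK15} J.-M. Hwang and H.~Kim, \emph{Varieties of minimal rational tangents on Veronese double cones}, Algebr. Geom. \textbf{2} (2015), 176--192.

\bibitem[JL26]{JL26} T.~Jiang and J.~Li, \emph{Homogeneity of convex rationally connected varieties}, preprint, arXiv:2612.40929.

\bibitem[Kan17]{Kan17} A.~Kanemitsu, \emph{Classification of Mukai pairs with corank $3$}, arXiv:1704.04995.

\bibitem[Kan18]{Kan18} A.~Kanemitsu, \emph{Classification of Mukai pairs with dimension $4$ and rank $2$}, arXiv:1806.07587.

\bibitem[Keb02]{Keb02} S.~Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. \textbf{11} (2002), 245--256.

\bibitem[KK04]{KK04} S.~Kebekus and S.~J. Kov\'acs, \emph{Are rational curves determined by tangent vectors?}, Ann. Inst. Fourier \textbf{54} (2004), 53--79.

\bibitem[KO73]{KO73} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

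\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lar73]{Lar73} M.~E. Larsen, \emph{On the topology of complex projective manifolds}, Invent. Math. \textbf{19} (1973), 251--260.

\bibitem[LLY97]{LLY97} B.~Lian, K.~Liu and S.-T. Yau, \emph{Mirror principle. I}, Asian J. Math. \textbf{1} (1997), 729--763.

\bibitem[MOS12]{MOS12} R.~Mu\~noz, G.~Occhetta and L.~E. Sol\'a Conde, \emph{Uniform vector bundles on Fano manifolds and applications}, J. Reine Angew. Math. \textbf{664} (2012), 141--162.

\bibitem[Muk88]{Muk88} S.~Mukai, \emph{Problems on characterization of the complex projective space}, in: Birational geometry of algebraic varieties, open problems, Katata, 1988, 57--60.

\bibitem[Ope26]{Ope26} OpenAI, \emph{The generalized Mukai conjecture}, preprint, 24 September 2026.

\bibitem[Wis91]{Wis91} J.~A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. \textbf{417} (1991), 141--157.

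\end{thebibliography}

\end{document}
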